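\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\Fm}{F_{\rm m}}
\newcommand{\sm}{s_{\rm m}}

\begin{document}

\title{Exact equality between heat and fluctuation-response violation in Markov jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Harada-Sasa equality gives the rate of energy dissipation of a Langevin system in terms of the violation of the fluctuation-response relation (FRR).
For systems that move by discrete steps, it has been available only as an approximation for small heat per step.
In this Letter, an exact equality is proved for Markov jump processes with hidden states, arbitrary heat per step, and unknown state-dependent load-sharing factors.
The dissipation rate equals the violation of an FRR for short force pulses, integrated over the pulse amplitude.
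It is also proved that correlation and response functions up to any fixed order cannot determine the dissipation, whereas a convergent series over all orders determines it from arbitrarily weak forces.
\end{abstract}

\maketitle

Motor proteins and other molecular machines can now be followed one at a time and subjected to controlled forces while they operate.
The heat that a single machine releases is far too small for calorimetry.
It has to be inferred from the motion of one coordinate, while the chemical and conformational states that drive this motion remain unobserved.

For a coordinate obeying a Langevin equation with friction coefficient $\gamma$ at temperature $T$ ($k_{\rm B}=1$), Harada and Sasa \cite{HS,HS2} showed that the mean rate of energy dissipation $J$ equals
\begin{equation}
J_{\rm HS}\equiv\gamma\left\{v_{\rm s}^2+\int_{-\infty}^{\infty}
\left[\tilde C(\omega)-2T\tilde R'(\omega)\right]\frac{\dd\omega}{2\pi}\right\}.
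\label{e.HS}
\end{equation}
Here $v_{\rm s}$ is the mean velocity, $\tilde C$ is the spectrum of its fluctuations, and $\tilde R'$ is the real part of its linear response, so that the integrand is the violation of the fluctuation-response relation (FRR).
This equality has been extended to friction with memory \cite{DN} and to field theories \cite{Nardini}, and it has been applied to F$_1$-ATPase \cite{Toyabe} and kinesin \cite{Ariga}.

Reference~\cite{HS} posed the extension beyond Langevin dynamics as an open problem.
The basic case is a Markov jump process, which is the standard description of a stepping motor.
For such a process, $J_{\rm HS}$ approximates $J$ when the heat per step is small \cite{LBS,WKST}.
If the force acts asymmetrically on forward and backward steps, the integral generally diverges, and its renormalized version is again approximate \cite{Wang}.
Recent frequency-domain theories provide further identities and bounds \cite{Dechant,Gu,Kwon}, but an exact counterpart of the equality is still reported to be absent \cite{Kwon}.
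In this Letter, we give such a counterpart, and we show why it cannot be built from $\tilde C$ and $\tilde R$.

We study an irreducible Markov process on a finite set of states $z$.
A state specifies the observed position $x$, modulo a period, together with any number of hidden variables.
There are two kinds of transitions.
A {\it hidden transition} $z\to z'$ leaves $x$ unchanged and has an arbitrary rate $\kappa(z,z')$.
A {\it step} $i=(z,\sigma)$, with $\sigma=\pm$, displaces $x$ by $\sigma d$ and leads to a state $z^\sigma$, in which the hidden variables may also have changed.
Each state has at most one step in each direction, and each step $i$ has a reverse $\ib=(z^\sigma,-\sigma)$ that leads back to $z$.
A probe force $h$ acting on $x$ leaves $\kappa$ unchanged and modifies the step rates according to the Bell law \cite{Bell,FK},
\begin{equation}
w_i(h)=w_i\exp(\sigma\theta_i hd/T),\qquad \theta_i+\theta_\ib=1 .
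\label{e.bell}
\end{equation}
The rates $w_i>0$ and the load-sharing factors $0<\theta_i<1$ may depend on the state in any way, and none of them is known to the observer.
Equation~(\ref{e.bell}) is also the coupling used in Ref.~\cite{Wang}, and Ref.~\cite{LBS} treats $\theta_i=1/2$.
All experiments start from the stationary distribution $\pi$ at $h=0$.

The quantities to be measured involve a pulse of force $\sigma F$, with $F\ge0$, applied during the interval $(0,\tau)$.
We say that the pulse {\it fails} if no step occurs in this interval.
Consider two experiments.
In the first, a weak force $-\sigma f$ acts during $(-\ve,0)$, and we record the event that a step in the direction $-\sigma$ occurs in this window and the pulse then fails.
In the second, a weak force $\sigma f$ acts during $(\tau,\tau+\ve)$, and we record the event that the pulse fails and a step in the direction $\sigma$ then occurs in this window.
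Let $P_1(F,f)$ and $P_2(F,f)$ be the probabilities of these events, summed over $\sigma$ and divided by $\ve$, in the limit $\ve\to0$.
We define a correlation function and a linear response function by
\begin{align}
C_\tau(F)&\equiv d\,P_1(F,0),\label{e.C}\\
R_\tau(F)&\equiv \frac12\,\frac{\partial}{\partial f}\left[P_1(F,f)+P_2(F,f)\right]_{f=0}.\label{e.R}
\end{align}
Only the record of $x(t)$ enters these definitions.

The dissipation is defined through local detailed balance, by which step $i$ releases the heat $q_i=T\ln(w_i/w_\ib)$.
We write $a_i\equiv\pi(z)w_i$ for its stationary frequency, $j_i\equiv a_i-a_\ib$ for its net flux, and $\nu\equiv\sum_i a_i$ for the total frequency of steps.
Then
\begin{equation}
J=\sum_i a_iq_i=\frac12\sum_i j_iq_i .
\label{e.J}
\end{equation}
As in the Langevin case, $J$ is the heat released through the motion of $x$.

Our main result is the following {\it Theorem 1}. If all transitions satisfy detailed balance, the FRR
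\begin{equation}
C_\tau(F)=2TR_\tau(F)
\label{e.FRR}
\end{equation}
holds for every $F$ and $\tau$. In any steady state,
\begin{equation}
J=\lim_{\tau\to0}\int_0^\infty\left[C_\tau(F)-2TR_\tau(F)\right]\dd F .
\label{e.main}
\end{equation}
More precisely, let $\Omega$ be the largest total escape rate from a state at $h=0$, and let $w_*\equiv\min_i w_i$.
For $\Omega\tau\le1$ and any cutoff $0\le\Fm\le\infty$,
\begin{multline}
\left|J-\int_0^{\Fm}\left[C_\tau(F)-2TR_\tau(F)\right]\dd F\right|\\
\le T\nu\left[5\Omega\tau\left(1+\ln\frac{1}{w_*\tau}\right)+\frac{\ee^{-\sm}}{\sm}\right],
\label{e.error}
\end{multline}
where $\sm\equiv\min_i s_i(\Fm)$ and
\begin{equation}
s_i(F)\equiv\tau w_i\exp(\theta_iFd/T).
\label{e.s}
\end{equation}

The heat per step need not be small, and Eq.~(\ref{e.main}) contains no friction coefficient or other kinetic parameter.
The bound (\ref{e.error}) does not depend on the number of hidden states.
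The proof will also show that, for short pulses, the integrand can be replaced by
\begin{equation}
V(F)\equiv-d\sum_i\theta_i\,j_i\,\ee^{-s_i(F)} .
\label{e.V}
\end{equation}
We illustrate the theorem with a solvable model before giving the proof.

The model is a lattice version of the flashing ratchet of Ref.~\cite{HS}.
The potential switches, at rate $\alpha$ in both directions, between a flat profile and a profile that is higher by $U>0$ on the odd sites.
The step rates are $w_i=k\exp(q_i/2T)$, where $q_i$ is the decrease of the potential, and $\theta_i=1/2$.
Let $m_0$ and $m_1$ be the probabilities of being on an odd site with the potential off and on, respectively, and set $c\equiv\ee^{U/2T}$.
The four states form a cycle, whose stationary flux $I$ obeys
\begin{align}
I&=\alpha(m_0-m_1)=k(1-4m_0)\nonumber\\
&=2kcm_1-k(1-2m_1)/c .
\end{align}
The solution gives
\begin{equation}
J=UI=\frac{kU\tanh(U/2T)}{1+\mathrm{sech}(U/2T)+4k/\alpha}>0 .
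\end{equation}

For $\theta_i=1/2$, Eq.~(\ref{e.HS}) is known to take the form \cite{LBS,Wang}
\begin{equation}
J_{\rm HS}=\frac{\gamma d}{2}\sum_{i=(z,\sigma)}\sigma j_i\,v(z),
\label{e.HSlat}
\end{equation}
where $v(z)\equiv d\,[w_{(z,+)}-w_{(z,-)}]$ is the local drift.
In the present model $v(z)=0$ in every state, so $J_{\rm HS}=0$ for any choice of $\gamma$.
The pulse experiments, in contrast, give
\begin{equation}
V(F)=\frac{Id}{2}\left(\ee^{-s/c}-\ee^{-sc}\right),\qquad s\equiv\tau k\,\ee^{Fd/2T}.
\end{equation}
Since $\dd F=(2T/d)\,\dd s/s$, the integral of $V$ tends to $TI\ln c^2=UI$ as $\tau\to0$.
Thus Eq.~(\ref{e.main}) recovers all of the heat in a case where Eq.~(\ref{e.HS}) detects none.

We now prove Theorem 1.
Let $K$ be the generator of the hidden transitions alone, and let $\Lambda$ be the diagonal matrix of the total step rates under the force $\sigma F$.
The element $G_t(z,z')$ of $G_t\equiv\exp[t(K-\Lambda)]$ is the probability of passing from $z$ to $z'$ in time $t$ without a step.
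For $i=(z,\sigma)$, define
\begin{equation}
S_i\equiv\sum_{z'}G_\tau(z,z'),\quad
S_i^*\equiv\sum_{z'}\frac{\pi(z')}{\pi(z)}G_\tau(z',z).
\end{equation}
In the first experiment, the step $\ib$ brings the system to $z$ just before the pulse.
In the second, the step $i$ leaves $z$ just after it.
Therefore,
\begin{equation}
P_1=\sum_i a_\ib\,\ee^{\theta_\ib fd/T}S_i,\quad
P_2=\sum_i a_i\,\ee^{\theta_i fd/T}S_i^* .
\end{equation}
Using $1-\theta_\ib=\theta_i$, we obtain
\begin{equation}
C_\tau-2TR_\tau=d\sum_i\theta_i\left(a_\ib S_i-a_iS_i^*\right).
\label{e.viol}
\end{equation}
Under detailed balance, $a_\ib=a_i$, and $K-\Lambda$ is self-adjoint with respect to $\pi$, so that $S_i^*=S_i$.
This proves Eq.~(\ref{e.FRR}).

To estimate $S_i$ and $S_i^*$ out of equilibrium, let $u\equiv s_i/\tau$ be the rate of step $i$ during the pulse, and let $r$ be the sum of all other rates out of $z$.
The pulse slows the opposite step, so $r\le\Omega$.
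Decomposing the paths at the first and at the last hidden transition, respectively, gives
\begin{equation}
\begin{split}
S_i&=\ee^{-\tau(u+r)}+\int_0^\tau\ee^{-t(u+r)}b(\tau-t)\,\dd t,\\
S_i^*&=\ee^{-\tau(u+r)}+\int_0^\tau\ee^{-t(u+r)}b^*(\tau-t)\,\dd t,
\end{split}
\label{e.duhamel}
\end{equation}
where
\begin{equation}
\begin{split}
b(t)&\equiv\sum_{z'}\kappa(z,z')\,(G_t1)(z'),\\
b^*(t)&\equiv\frac{1}{\pi(z)}\sum_{z'}(\pi G_t)(z')\,\kappa(z',z).
\end{split}
\end{equation}
Clearly $0\le b\le\Omega$.
In the steady state, the total inflow to a state equals its outflow, and hence $\sum_{z'}\pi(z')\kappa(z',z)\le\Omega\pi(z)$ for every $z$.
It follows that $\pi K\le\Omega\pi$ componentwise, and thus $\pi G_t\le\pi\ee^{tK}\le\ee^{\Omega t}\pi$.
For $\Omega\tau\le1$, this gives $0\le b^*\le\ee\,\Omega$.

The first term in Eq.~(\ref{e.duhamel}) lies between $(1-\Omega\tau)\ee^{-s_i}$ and $\ee^{-s_i}$.
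With $g(s)\equiv(1-\ee^{-s})/s\ge\ee^{-s}$, we conclude that
\begin{equation}
\begin{split}
|S_i-\ee^{-s_i}|&\le\Omega\tau\,g(s_i),\\
|S_i^*-\ee^{-s_i}|&\le\ee\,\Omega\tau\,g(s_i).
\end{split}
\label{e.Sbound}
\end{equation}
The unknown factor $\theta_i$ in Eq.~(\ref{e.viol}) is exactly the Jacobian needed to integrate over $F$, because
\begin{equation}
\theta_i d\;\dd F=T\,\dd s_i/s_i .
\label{e.jac}
\end{equation}
Since $g(s)\le\min(1,1/s)$ and $\tau w_i\le1$, Eqs.~(\ref{e.V}), (\ref{e.viol}), and (\ref{e.Sbound}) yield
\begin{multline}
\int_0^\infty\left|C_\tau-2TR_\tau-V\right|\dd F\\
\le(1+\ee)\,T\nu\,\Omega\tau\left(1+\ln\frac1{w_*\tau}\right).
\label{e.err1}
\end{multline}

It remains to integrate $V$.
Let $E(s)\equiv\int_s^\infty\ee^{-s'}\dd s'/s'$.
Using Eq.~(\ref{e.jac}) and exchanging $i$ and $\ib$ in one of the sums, we find
\begin{equation}
\int_{F}^\infty V(F')\,\dd F'=T\sum_i a_i\left[E(s_\ib(F))-E(s_i(F))\right].
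\label{e.Vint}
\end{equation}
At $F=0$, the bracket is
\begin{equation}
\int_{\tau w_\ib}^{\tau w_i}\ee^{-s}\frac{\dd s}{s}
=\frac{q_i}{T}-\int_{\tau w_\ib}^{\tau w_i}g(s)\,\dd s ,
\end{equation}
and the last integral is at most $\Omega\tau$ in magnitude.
At $F=\Fm$, the magnitude of the bracket is at most $E(\sm)\le\ee^{-\sm}/\sm$.
Combining these estimates with Eqs.~(\ref{e.J}) and (\ref{e.err1}), and using $2+\ee<5$, we obtain Eq.~(\ref{e.error}).
Setting $\Fm=\infty$ and letting $\tau\to0$ completes the proof.

Let us discuss the scope of this result.
First, it agrees with Eq.~(\ref{e.HS}) in the Langevin limit.
Take $\theta_i=1/2$ and $w_i=k\exp(q_i/2T)$ with $k=T/\gamma d^2$, where $q_i=O(d)$ is the work of a smooth force, and suppose that $d\sum_i|j_i|$ stays bounded as $d\to0$.
Expanding Eq.~(\ref{e.V}) in $q_i$ at fixed $s=\tau k\ee^{Fd/2T}$ gives
\begin{equation}
V\,\dd F=\left[J+O(d^2)\right]\ee^{-s}\,\dd s .
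\end{equation}
In the same limit, $\gamma\sigma d\,v(z)=q_i+O(d^2)$, so Eq.~(\ref{e.HSlat}) gives $J_{\rm HS}-J\to0$.
The violation then has a universal shape whose amplitude is $J_{\rm HS}$.
At finite $d$, the shape carries the information that Eq.~(\ref{e.HS}) lacks.

Second, the theorem applies to interacting systems, such as driven lattice gases with exclusion.
One probes a single coordinate of a single particle and regards all the others as hidden.
If every transition is a step of some coordinate, the sum of Eq.~(\ref{e.main}) over the coordinates is the total dissipation.

Third, one may ask whether a different combination of $\tilde C$ and $\tilde R$, or of a few higher-order functions, would suffice.
Let $N_\sigma(t)$ count the steps in the direction $\sigma$.
By a {\it function of order} $n$ we mean an $m$th functional derivative of $\langle\dot N_{\sigma_1}(t_1)\cdots\dot N_{\sigma_l}(t_l)\rangle$ with respect to $h(t)$ at $h=0$, where $l+m=n$.
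The quantities in Eq.~(\ref{e.HS}) are built from functions of order at most two.

We have the following {\it Theorem 2}.
For every $n\ge1$, $k>0$, and real $q_*$, there are two models with the same states, the same step rates $w_i=k\exp(q_i/2T)$, and $\theta_i=1/2$, whose functions of order at most $n$ coincide at all times.
One model satisfies detailed balance, while the other has the mean heat per step $J/\nu=q_*$.

To prove this, choose the unit of time such that $k=1/2$, and fix an even integer $M\ge n+1$ and a number $\eta>0$.
The states are $(p,y)$, where $p\in\{0,1\}$ is the parity of the site and $y=0,\dots,2M+1$ is hidden.
A step changes $p$ and preserves $y$.
Its rate is $W_{py}/2$ in either direction, where $W_{0y}=c_y$, $W_{1y}=1/c_y$, and $c_y\equiv\ee^{\eta y}$.
A step from $(0,y)$ therefore releases the heat $2T\eta y$.
Define coefficients $g_y$ by
\begin{equation}
Q(t)\equiv\prod_{l=-M}^{M}\left(t-\ee^{\eta l}\right)=\sum_y g_yt^y .
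\end{equation}
All the roots are positive, so the $g_y$ are nonzero and alternate in sign.
Moreover,
\begin{equation}
\sum_y g_yc_y^{\,l}=Q(\ee^{\eta l})=0\qquad(|l|\le M).
\label{e.mom}
\end{equation}
For $|\lambda|\le1$, we set
\begin{equation}
a_{py}\equiv\frac{|g_y|+(-1)^p\lambda g_y/2}{Z},\qquad \pi_{py}\equiv\frac{a_{py}}{W_{py}},
\end{equation}
where $Z\equiv\sum_y|g_y|(c_y+1/c_y)$.
By Eq.~(\ref{e.mom}), $\pi$ is normalized and $\sum_ya_{0y}=\sum_ya_{1y}$.

The hidden transition $(p,y)\to(p,y')$ is assigned the rate $(\Gamma-W_{py})\rho_p(y')$, where $\Gamma\equiv4\max_yc_y$ and
\begin{equation}
\rho_p(y)\equiv\frac{\Gamma\pi_{py}-a_{1-p,y}}{\sum_{y'}(\Gamma-W_{py'})\pi_{py'}} .
\label{e.rho}
\end{equation}
This is a probability distribution, and it is positive because $a_{1-p,y}\le3a_{py}$.
Counting the void transitions $y'=y$, both the inflow to $(p,y)$ and the outflow from it equal $\Gamma\pi_{py}$.
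Hence $\pi$ is stationary.
At $\lambda=0$, we have $a_{0y}=a_{1y}$ and $\rho_p(y)\propto(\Gamma-W_{py})\pi_{py}$, so detailed balance holds.
For general $\lambda$, we have $\nu=2|Q(-1)|/Z$ and $J=2T\eta\lambda Q'(1)/Z$, that is,
\begin{equation}
\frac J\nu=\frac{\lambda T\eta}{2}\prod_{l=1}^M\tanh^2\frac{\eta l}{2}.
\end{equation}
This takes the value $q_*$ for a large enough $\eta$ and a suitable $\lambda$.

We must still show that the functions of order at most $n$ do not depend on $\lambda$.
Write a function of the state as $\phi=(\phi_0,\phi_1)$, and define $A\phi\equiv(c\phi_1,\phi_0/c)$ and $W\phi\equiv(c\phi_0,\phi_1/c)$, where $c$ denotes the function $c_y$.
The generator at $h=0$ is
\begin{equation}
L\phi=A\phi-\Gamma\phi+(\Gamma-W)\left(\rho_0[\phi_0],\rho_1[\phi_1]\right),
\label{e.L}
\end{equation}
where $\rho_p[\,\cdot\,]$ is the average over $\rho_p$.
A force adds $[\cosh(hd/2T)-1](A-W)$ to $L$, and a step in the direction $\sigma$ is counted by $\ee^{\sigma hd/2T}A/2$.
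By the Dyson expansion, each function of order at most $n$ is a combination, with coefficients independent of $\lambda$, of the products
\begin{equation}
\pi X_1\ee^{t_1L}X_2\cdots\ee^{t_{r-1}L}X_r1,
\label{e.word}
\end{equation}
where $r\le n$ and each of $X_1,\dots,X_r$ is $A$ or $W$.

Let $\mathcal E_m$ be the space in which $\phi_0$ is a combination of the powers $c^{1-m},\dots,c^m$ and $\phi_1$ is a combination of $c^{-m},\dots,c^{m-1}$.
The constant function and the last term of Eq.~(\ref{e.L}) belong to $\mathcal E_1$.
Thus $A$ and $L$ map $\mathcal E_m$ into itself for $m\ge1$, while $W$ maps it into $\mathcal E_{m+1}$.
All the functions generated in Eq.~(\ref{e.word}) therefore lie in $\mathcal E_M$.
On this space, the averages over $\pi$, $\rho_0$, and $\rho_1$ involve $\lambda$ only through the vanishing sums (\ref{e.mom}).
Hence Eq.~(\ref{e.word}) is independent of $\lambda$, and Theorem 2 follows.

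Theorem 2 excludes any exact formula of finite order, even for a lattice with a constant kinetic prefactor.
Equation~(\ref{e.main}) avoids this obstruction because the failure probability of a pulse contains all orders in the force.

Finally, we show that strong pulses and the Bell law can both be dispensed with if all orders are used.
Suppose that both steps are possible in every state.
Let their rates $w_\sigma(z;h)$ be arbitrary positive functions of $h$, with $\kappa$ still independent of $h$.
Define the operators
\begin{equation}
\begin{split}
(A^h_\sigma\phi)(z)&\equiv w_\sigma(z;h)\,\phi(z^\sigma),\\
(D^h\phi)(z)&\equiv\sum_\sigma\left[w_\sigma(z;h)-w_\sigma(z;0)\right]\phi(z).
\end{split}
\end{equation}
For any product of these operators, $\langle X_1\cdots X_r\rangle\equiv\pi X_1\cdots X_r1$ can be measured in $r$ adjacent time windows of width $\ve\to0$.
Indeed, counting the steps in the direction $\sigma$ in a window under the force $h$ inserts $\ve A_\sigma^h+O(\ve^2)$.
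Requiring that no step occur in a window, and subtracting the result under the force $h$ from that under zero force, inserts $\ve D^h+O(\ve^2)$.

Fix $h>0$, and form the combinations
\begin{equation}
\begin{split}
\delta_\sigma^{\pm h}&\equiv(A_\sigma^{\pm h}-A^0_\sigma)A^0_{-\sigma},\\
\Delta&\equiv\delta_+^{h}\delta_-^{-h}-\delta_+^{-h}\delta_-^{h},\\
B_\sigma&\equiv D^{h}\delta_{-\sigma}^{-h}-D^{-h}\delta_{-\sigma}^{h}.
\end{split}
\end{equation}
A step followed by its reverse returns to the initial state, so each of these is multiplication by a function of $z$.
For any such function $\phi$,
\begin{equation}
\mathcal V_\sigma[\phi]\equiv\langle\phi A^0_\sigma\rangle-\langle A^0_{-\sigma}\phi\rangle
=\sum_z j_{(z,\sigma)}\,\phi(z)
\label{e.Vphi}
\end{equation}
vanishes under detailed balance.
When $\phi$ is a polynomial in $\Delta$ and $B_\sigma$, it is thus the measurable violation of a higher-order FRR.

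We can now state {\it Theorem 3}.
Choose the unit of time such that all step rates at the forces $0$ and $\pm h$ are at most $1/2$.
If $\Delta(z)\ne0$ in every state, then
\begin{equation}
J=\frac T2\sum_{m=1}^\infty\frac1m\sum_\sigma
\mathcal V_\sigma\!\left[(1-\Delta^2)^m-(1-B_\sigma^2)^m\right],
\label{e.series}
\end{equation}
and the series converges geometrically.
The condition on $\Delta$ holds for every $h>0$, however small, if each $w_\sigma(z;\sigma h)$ is increasing and strictly convex in $h$.

For the proof, let $\bar w_\sigma(z)\equiv w_{-\sigma}(z^\sigma;0)$ be the rate of the reverse step.
Then $\delta_\sigma^{\pm h}=[w_\sigma(z;\pm h)-w_\sigma(z;0)]\,\bar w_\sigma$, and so
\begin{equation}
D^{\pm h}=\delta_+^{\pm h}/\bar w_++\delta_-^{\pm h}/\bar w_- .
\end{equation}
Substitution gives $B_\sigma=\sigma\Delta/\bar w_\sigma$.
Equation~(\ref{e.J}) can be written as $J=-T\sum_ij_i\ln w_\ib$, and hence
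\begin{equation}
J=\frac T2\sum_\sigma\mathcal V_\sigma\!\left[\ln B_\sigma^2-\ln\Delta^2\right].
\end{equation}
Our choice of units ensures $|\delta_\sigma^{\pm h}|\le1/4$ and $|D^{\pm h}|\le1$, so $\Delta^2$ and $B_\sigma^2$ lie in $(0,1)$.
Expanding both logarithms about unity on the finite state space gives Eq.~(\ref{e.series}).
Monotonicity and strict convexity imply $\delta_\sigma^{\sigma h}>-\delta_\sigma^{-\sigma h}\ge0$ for both values of $\sigma$, and therefore $\Delta>0$.
This completes the proof.

The kinesin model of Ref.~\cite{Wang}, in which $\theta_i=1$ for forward steps, has $\Delta=0$ but is simpler to treat.
There $D^h=(\ee^{hd/T}-1)w_+$ and $A_+^0A_-^0=w_+\bar w_+$.
Expanding the logarithms in $J=T\mathcal V_+[2\ln w_+-\ln(w_+\bar w_+)]$ gives a series of the same kind.

We turn to the use of these results in experiments.
Equation~(\ref{e.main}) gives the heat of a stepping motor without a model of its chemical cycle.
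It requires that individual steps be resolved and that the pulse be short compared with the lifetimes of the states, just as Eq.~(\ref{e.HS}) requires frequencies above all relaxation rates.
By Eq.~(\ref{e.error}), the Bell law is needed only up to a force of order $(T/\theta_*d)\ln(1/w_*\tau)$, where $\theta_*\equiv\min_i\theta_i$.
The series (\ref{e.series}) converges slowly at small $h$, so its role is to establish what weak probes can determine in principle.

The assumption of one step per direction cannot simply be dropped.
Two parallel channels with the same endpoints and the same $\theta_i$ act on $x(t)$ as one channel with the summed rate, although they release different heats.
In that case, the log-sum inequality shows that Eq.~(\ref{e.main}) gives a lower bound on the heat.

In conclusion, we have proved an exact equality between energy dissipation and an FRR violation for jump processes with hidden states, and we have shown that no formula of finite order can replace it.
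The closest earlier results are the approximate equalities of Refs.~\cite{LBS,WKST,Wang}.
Waiting times of observed transitions \cite{vdM,Harunari} and control of their rates \cite{Bisker} have also been used for thermodynamic inference, generally giving lower bounds on the total entropy production.
Our derivation borrows three familiar ideas: the logarithmic relation between force and rate used in dynamic force spectroscopy \cite{Evans}, the Frullani integral for the logarithm, and Stieltjes's observation that distinct distributions on the half-line can share their moments \cite{Stieltjes}.

The present analysis is restricted to a single step length and to a probe that leaves the hidden rates unchanged.
It remains to be seen whether a closed formula like Eq.~(\ref{e.main}) exists for motors with substeps of several lengths, or for steps that are observed only through an elastically attached bead.

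\end{document}
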